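# Sharp moment conditions and heavy-traffic bounds for steady-state perturbation analysis of the GI/GI/c queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Light and Tong (2026) proved a finite-time error bound for infinitesimal perturbation analysis (IPA) of the GI/GI/c queue, and a log-Lipschitz perturbation bound for its stationary law. They assume exponential moments of the service time $S$ and unbounded interarrival times. We remove both assumptions, remove the logarithms from the perturbation bound and the simulation cost, and make the dependence on the load explicit. For statistics with bounded gradient, $ES^2<\infty$ gives the IPA identity, $ES^3<\infty$ gives bounded variance, and $ES^4<\infty$ gives mean squared error $O(1/n)$ from $n$ simulated customers in total. These three thresholds are sharp for every number of servers and every stable load.

## 1. Previous results and what is new

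Let $\mathcal S=\{w\in\mathbb R^c:0\le w_1\le\dots\le w_c\}$. Write $|\cdot|$ for the $\ell^1$ norm, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\mathcal W$ for the Wasserstein-1 distance induced by $|\cdot|$. The workload vector of the first-come-first-served queue satisfies

$$W_{n+1}=F(W_n,S_n,T_n),\qquad F(w,s,t)=\operatorname{sort}\big((w+se_1-t\mathbf 1)^+\big).$$

The service times $(S_n)$ and interarrival times $(T_n)$ are independent, nonnegative i.i.d. sequences. The map $F$ is nondecreasing in $(w,s)$ and nonincreasing in $t$. If $ES<cET$, there is a unique stationary law $\pi$ [2].

When the inputs depend on a parameter $a$, put $G(a)=\int h\,d\pi_a$. Equilibria of the strategic queue in [1] are the fixed points of $G$. The IPA estimator of $\nabla G$ is built from

$$Y_n=\nabla h(W_n)J_n,\qquad J_n=\nabla_aW_n,\qquad W_0=0.$$

Let $\widehat g_{N,n}$ be the average of $N$ independent copies of $Y_n$, and let $\overline Y_n=n^{-1}\sum_{k=1}^nY_k$.

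**Best previous bounds.** Dong, Light and Tong [1] assume that $S$ has an exponential moment. They also assume that every $T(a)$ stochastically dominates a variable $T_\star$ of unbounded support with $ES<cET_\star$. They prove:

- **[1, Theorem 4].** If the law of $T(a)$ is $\mathcal W$-Lipschitz in $a$, then $\mathcal W(\pi_a,\pi_{a'})\le C\epsilon(1+\log_+(C/\epsilon))$, where $\epsilon=\|a-a'\|$.
- **[1, Theorem 5].** Suppose $T(a)$ has a density, $S$ is non-atomic, $\nabla h$ is bounded, and $\sup_a\|\nabla T(a)\|\in L^q$ for some $q>2$. Then $G$ is $C^1$ and $E\|\widehat g_{N,n}-\nabla G\|^2\le C(N^{-1}+\beta^{2n})$ for some $\beta<1$.

Their Theorem 2 gives a similar bound for general chains, but it assumes the IPA identity and a geometric coupling of the summands.

**Other work.** Asymptotic validity of IPA for queues is classical; see Fu and Hu [4], Glasserman [5], and Zazanis and Suri [6]. The qualitative part of our Theorem 2(a) is a result of that kind, with a sharp moment condition. Rhee and Glynn [7] prove differentiability for absolutely continuous families of kernels, including heavy-tailed single-server queues. Wang and Rhee [8] construct unbiased derivative estimators under geometric drift and differentiable transition densities. Qu, Blanchet and Glynn [9] obtain polynomial convergence rates, uniform in heavy traffic, for the single-server waiting time itself. I know of no finite-time bounds for multiserver derivatives under polynomial moments, or uniform in heavy traffic.

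| | [1] | This paper |
|---|---|---|
| Service tail | exponential moment | sharp polynomial moments |
| Interarrival support | unbounded | arbitrary; the system need never empty |
| Continuity of inputs for IPA | both $S$ and $T$ | either one |
| Perturbation bound | $\epsilon\log(1/\epsilon)$ | $\epsilon$ |
| Customers simulated for error $\epsilon$ | $\epsilon^{-2}\log(1/\epsilon)$ | $\epsilon^{-2}$ |
| Dependence on the load | unspecified | explicit powers of the stability margin |
| $\nabla h$ | bounded | polynomial growth |

**Method.** We use renovating events in the sense of Borovkov [10]; for this queue see also [2, 11]. Moments of regeneration cycles at a fixed load were studied by Thorisson [12]. The two main steps here are a bound on the renovation time that is uniform in the load (Section 4), and a recursion that transfers this bound to the derivative without losing a moment (Section 5).

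## 2. Results

Fix $c$, a random variable $\bar S\ge1$ with $E\bar S^2<\infty$, and constants $b<\infty$, $p_0>0$ and $0<s_0<ct_0$. For $\delta\in(0,1]$, a queue belongs to the class $\mathcal Q(\delta)$ if $1+S\le_{\rm st}\bar S$ and some nonnegative $T^-\le_{\rm st}T$ satisfies

$$cET^--ES\ge\delta,\quad E(T^-)^2\le b,\quad P(S\le s_0)\ge p_0,\quad P(T^-\ge t_0)\ge p_0. \tag{1}$$

Every stable queue with $ES^2<\infty$ belongs to such a class: truncate $T$ at a high level and choose $ES<s_0<ct_0<cET^-$. As $\delta\downarrow0$, the last two conditions prevent degeneration to a critical deterministic queue.

Constants $C<\infty$ and $\eta>0$ may depend on the fixed data, on $h$, and on the exponents and moments in the hypotheses. **They do not depend on $\delta$, $a$, $n$ or $N$.** Their dependence on $c$ is not optimized.

**Theorem 1 (Lipschitz perturbation).** Let the queues $(S,T)$ and $(S',T')$ belong to $\mathcal Q(\delta)$, with stationary laws $\pi$ and $\pi'$. Couple $S$ and $S'$ by their quantile functions. Then

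$$\mathcal W(\pi,\pi')\le \frac{C}{\delta^2}\Big(\mathcal W(T,T')+E\big[(1+\delta(S\vee S'))\,|S-S'|\big]\Big).$$

For IPA we use the following setting.

**(P)** The set $\Theta\subseteq\mathbb R^d$ is open. The sequences $(S_n(\cdot))$ and $(T_n(\cdot))$ are independent i.i.d. sequences of nonnegative $C^1$ functions on $\Theta$. Put

$$\bar S_n=1+\sup_aS_n(a),\qquad B_n=\sup_a\big(\|\nabla S_n(a)\|+\|\nabla T_n(a)\|\big).$$

For each $a$, the queue belongs to $\mathcal Q(\delta)$ for some $\delta=\delta(a)$, and at least one of $S(a),T(a)$ is non-atomic. The vector-valued function $h$ is $C^1$ near $\mathcal S$, and $\|\nabla h(w)\|\le C(1+|w|)^m$ for some real $m\ge0$.

The moment hypotheses are

$$\mathrm H(p,r):\qquad E\big[(B+\bar S)^p\,\bar S^{\,r+1}\big]<\infty .$$

If $B\le C\bar S$, or if $B\in L^p$ is independent of $\bar S$, this just says $E\bar S^{\,p+r+1}<\infty$. Note that $\mathrm H(2,r)$ implies $\mathrm H(1,r+1)$.

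**Theorem 2 (finite-time IPA).** Assume (P), and put $\kappa=\delta^{-m-2}$.

**(a)** Under $\mathrm H(1,m)$, $G$ is $C^1$. The process $(W_n,J_n)$ coincides after an a.s. finite time with a stationary process $(W_n^*,J_n^*)$, and

$$\nabla G(a)=E[\nabla h(W_0^*)J_0^*].$$

Moreover $\sup_nE\|Y_n\|\le C\kappa$, $EY_n\to\nabla G$ locally uniformly, and $\overline Y_n\to\nabla G$ a.s.

**(b)** Under $\mathrm H(1,m+s)$ with $s>0$,

$$\|EY_n-\nabla G\|\le C\kappa\,(\delta^2n)^{-s}.$$

If $\mathrm H(2,2m)$ holds and $\bar S$ has an exponential moment, the bias is at most $C\kappa e^{-\eta\delta^2n}$.

**(c)** Under $\mathrm H(2,2m)$, $\sup_nE\|Y_n\|^2\le C\kappa^2$, and

$$E\|\widehat g_{N,n}-\nabla G\|^2\le C\kappa^2\big(N^{-1}+(\delta^2n)^{-2m-2}\big).$$

**(d)** Under $\mathrm H(2,2m+1)$, a single run with no burn-in satisfies

$$E\|\overline Y_n-\nabla G\|^2\le \frac{C\kappa^2}{\delta^2n}.$$

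The hypotheses of [1, Theorem 5] imply (P) with $m=0$ and constant $\delta$, together with every $\mathrm H(2,r)$. So that theorem follows from (a), the exponential case of (b), and the variance bound in (c). Likewise, Theorem 1 removes the logarithm from [1, Theorem 4].

**Theorem 3 (sharpness).** Take any $c$, any $S$, and any non-atomic $T$ with $ES<cET<\infty$. Let $S(a)=S$, $T(a)=T+a$ and $h(w)=(1+\sum_i w_i)^{m+1}/(m+1)$. Fix $a>0$.

1. For $p\in\{1,2\}$, $\sup_nE|Y_n|^p<\infty$ if and only if $ES^{p(m+1)+1}<\infty$.
2. There is a constant $g$ with $E(\overline Y_n-g)^2=O(1/n)$ if and only if $ES^{2m+4}<\infty$.
3. If $c=1$ and $P(S>x)\asymp x^{-\alpha}$ with $\alpha>m+2$, then $|EY_n-G'(a)|=n^{-(\alpha-m-2)+o(1)}$.

In addition, for every $c$, the factor $\delta^{-2}$ in Theorem 1 is attained up to a constant by M/M/c queues.

Part 3 shows that the general Theorem 2 of [1], which forces geometric bias, cannot cover these queues. The thresholds are sharp over the class of statistics in (P). I do not claim they are necessary for each individual $h$, such as the waiting time when there are spare servers. For ordinary waiting-time averages, a fourth-moment threshold appears in Daley [13], and run lengths of order $\delta^{-2}$ appear in Whitt [14].

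**Corollary 4 (cost of computing an equilibrium).** Assume (P), $\mathrm H(1,m)$ and $E\bar S^{2m+4}<\infty$. Let $\mathcal K\subset\Theta$ be nonempty, compact and convex, with $G(\mathcal K)\subseteq\mathcal K$ and $\inf_{\mathcal K}\delta>0$. Assume the one-sided condition of [1]: for some $\lambda<1$,

$$\langle G(a)-G(a'),a-a'\rangle\le\lambda\|a-a'\|^2\qquad(a,a'\in\mathcal K).$$

Then the unique equilibrium in $\mathcal K$ can be computed to root mean squared error $\epsilon$ by simulating $O(\epsilon^{-2})$ customers in total.

## 3. Forgetting the past without emptying

Extend the inputs to all $n\in\mathbb Z$, and let $\mathcal F_n$ be generated by the inputs with index less than $n$. A superscript $[k]$ denotes the system started empty at time $k$. By Loynes' construction [3], $W_n^{[k]}\uparrow W_n^*$ as $k\to-\infty$. The limit is stationary, adapted, and has law $\pi$.

Consider a system started empty. The *chain* of a server with positive workload is the set $I$ of customers assigned to it since the last arrival epoch at which its workload was zero. Its workload at time $n$ is

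$$\lambda_{I,n}=\sum_{j\in I}S_j-\sum_{j=\min I}^{n-1}T_j. \tag{2}$$

Different servers have disjoint chains.

**Lemma 5.** Suppose the inputs are $C^1$ and one of $S(a),T(a)$ is non-atomic. Almost surely, for all $k\le n$, the chains of $W_n^{[k]}$ are constant in a neighbourhood of $a$. Hence $W_n^{[k]}$ is $C^1$ there, and each row of $J_n^{[k]}$ is zero or equals $\nabla\lambda_{I,n}$ for the corresponding chain.

*Proof.* Let $I,I'$ be disjoint nonempty finite sets of customers preceding $n$. Each of $\lambda_{I,n}$ and $\lambda_{I,n}-\lambda_{I',n}$ is a signed sum of independent inputs. Each contains at least one service time and at least one interarrival time, since $\min I\ne\min I'$. So almost surely none of these countably many quantities vanishes at $a$.

Break ties between idle servers by label. By continuity and induction on $n$, the server chosen at each step and the set of servers that become idle are locally constant in $a$. ∎

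Put $\gamma=ct_0-s_0>0$. Given $M\ge1$, let $n_0=\lceil cM/\gamma\rceil$, and choose an integer $L$ with $(L-n_0)t_0>M+n_0s_0$. Call $[k,k+L]$ a *block* of a path $W$ if

$$W_{k,c}\le M,\qquad S_j\le s_0\ \text{ and }\ T_j\ge t_0\quad(k\le j<k+L).$$

The value of $M$ will be fixed in Lemma 8.

**Lemma 6.** At the end of a block $[k,k+L]$, the chains are exactly the singletons $\{j\}$ with $k+n_0\le j<k+L$ and $\lambda_{\{j\},k+L}>0$.

*Proof.* Take $k=0$ and set $v(y)=(y+(i-1)s_0/c)_{i\le c}$. For $y\ge0$,

$$F(v(y),s_0,t_0)=\big(v(y-\gamma/c)\big)^+\le v\big((y-\gamma/c)^+\big).$$

Since $W_0\le v(M)$, monotonicity gives $W_{j,1}=0$ for $n_0\le j\le L$. Thus each customer $j\in[n_0,L)$ starts a new chain. All older chains end by time $L$, because $W_{n_0,c}\le M+n_0s_0<(L-n_0)t_0$. ∎

Now use the blocks of the stationary path $W^*$. Let $n-R_n$ be the start of the last block ending at or before $n$. Let $n+\sigma_n$ be the end of the first block starting at or after $n$. For $k\ge0$,

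$$\{R_{n+k}>k\}=\{\sigma_n>k\},\qquad R_{n+k}\le R_n+k,\qquad \sigma_n\le k+\sigma_{n+k}. \tag{3}$$

The first identity holds because both events say that $[n,n+k]$ contains no block. In particular, $R_0$ and $\sigma_0$ have the same law. Proposition 9 will show that they are finite.

Define

$$Z_n=\sum_{j=n-R_n}^{n-1}B_j.$$

Since $W^{[k]}\le W^*$, a block of $W^*$ starting at or after $k$ is also a block of $W^{[k]}$. Lemmas 5 and 6 therefore give two facts.

- **(F1)** For $k\le n-R_n$, the pair $(W_n^{[k]},J_n^{[k]})$ does not depend on $k$. We call it $(W_n^*,J_n^*)$.
- **(F2)** For every $k\le n$, all chains of $W_n^{[k]}$ lie in $[n-R_n,n)$. By (2), every row of $J_n^{[k]}$ has norm at most $Z_n$.

## 4. The time to a block, uniformly in the load

In this section the queue belongs to $\mathcal Q(\delta)$, and $\sigma$ is the end of the first block of the path started at $w$.

Replacing $T$ by a coupled $T^-\le T$ increases all workloads and can only remove blocks. So it suffices to prove the upper bounds of Proposition 9 when $T=T^-$, and we assume this throughout the section.

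**Lemma 7.** Let $\nu_y=\inf\{n\ge1:\sum_{j<n}(cT_j-S_j)\ge y\}$. For $y\ge1$ and $t>0$,

$$P(\nu_y>t)\le Cy/\sqrt t.$$

*Proof.* It suffices to treat integers $t=n\ge1$. Write $cT_j-S_j=\mu+\zeta_j$, where $\mu>0$, $E\zeta_j=0$ and $E\zeta_j^2\le C$.

If $\mu\ge\gamma/2$, then $\nu_y>n$ implies $n\gamma/2\le y+|\sum_{j<n}\zeta_j|$. Markov's inequality gives the claim.

Otherwise (1) gives $P(\zeta\ge\gamma/2)\ge p_0^2$. Let $Q_0=0$ and $Q_{k+1}=(Q_k+\zeta_k)^+$. Then $Q_k$ has the law of $\max_{0\le i\le k}\sum_{j<i}\zeta_j$. Hence $P(\nu_y>n)\le P(Q_k<y)$ for $k\le n$, and $EQ_n\le C\sqrt n$ by Doob's inequality.

Let $f$ be the $C^1$ convex function that vanishes on $(-\infty,0]$ and has $f''=2\cdot\mathbf 1_{[0,y+\gamma]}$. Since $\zeta_k$ is centred, convexity gives

$$Ef(Q_{k+1})-Ef(Q_k)\ge p_0^2(\gamma/2)^2P(Q_k<y).$$

Sum over $k<n$ and use $f(x)\le2(y+\gamma)x^+$. This yields $nP(\nu_y>n)\le Cy\sqrt n$. ∎

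**Lemma 8.** There is $M\ge1$, independent of $\delta$, such that $\tau=\inf\{n\ge0:W_{n,c}\le M\}$ satisfies

$$E_w\tau^{1/4}\le C\sqrt{w_c}.$$

*Proof.* Let $x=w_c>M$. Dominate $W$ by the path $\widetilde W$ started at $x\mathbf 1$, and put $\nu=\inf\{n:\widetilde W_{n,1}=0\}$. Before time $\nu$ no coordinate is truncated, so $|\widetilde W_n|=cx-\sum_{j<n}(cT_j-S_j)>0$. Thus $\nu\le\nu_{cx}$, and Lemma 7 gives

$$P(\nu>t)\le Cx/\sqrt t,\qquad E\nu^{1/4}\le C\sqrt x.$$

After one step with service time $s$, the spread $w_c-w_1$ is at most $\max(w_c-w_1,s)$. The spread of $\widetilde W_0$ is zero, so

$$W_{\nu,c}\le\widetilde W_{\nu,c}\le x':=\max_{j<\nu}S_j.$$

Fix $\epsilon>0$. Since $E\bar S^2<\infty$, we can choose $M$ so that $P(S>y)\le\epsilon^3y^{-2}$ for all $y\ge M/16$. For such $y$, taking $t=\epsilon^{-2}(xy^2)^{2/3}$ gives

$$P(x'>y)\le P(\nu>t)+tP(S>y)\le C\epsilon(x/y)^{2/3},$$

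where $C$ does not depend on $\epsilon$ or $M$. For $\epsilon$ small enough,

$$E\sqrt{x'}\le\frac{\sqrt x}4+\int_{x/16}^\infty C\epsilon(x/y)^{2/3}\frac{dy}{2\sqrt y}\le\frac{\sqrt x}2.$$

Repeat this construction from the current state until a stage ends with largest workload at most $M$. Let $x_i$ be the largest workload at the start of stage $i\ge0$, with $x_i=0$ if that stage is not run. The strong Markov property gives $E\sqrt{x_i}\le2^{-i}\sqrt x$. By subadditivity of $t^{1/4}$, we get $E_w\tau^{1/4}\le C\sum_i2^{-i}\sqrt x$. ∎

Fix this $M$, and define

$$\ell(w)=(1+\delta^2\|w\|^2)^{1/2}.$$

For every fixed $K$,

$$\sup_wE_w\sum_{k<\sigma}\mathbf 1\{\ell(W_k)\le K\}\le C_K\delta^{-2}. \tag{4}$$

To see this, note that $\ell(w)\le K$ implies $w_c\le K/\delta$. From such a state, Lemma 8 gives $\tau\le C_K\delta^{-2}$ with probability at least $1/2$. A block then starts at $\tau$ with probability at least $p_0^{2L}$. Cover the visits to $\{\ell\le K\}$ by successive windows of length $\lceil C_K\delta^{-2}\rceil+L$, each starting at the first visit not yet covered. The expected number of windows starting before $\sigma$ is at most $2p_0^{-2L}$. This proves (4).

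**Proposition 9.** Let $r,q\ge0$.

**(i)** If $E\bar S^{r+1}<\infty$, then $E\ell(W_0^*)^r\le C$ and

$$E_w\sum_{k<\sigma}\ell(W_k)^r\le C\delta^{-2}\ell(w)^{r+1}.$$

**(ii)** If $E\bar S^q<\infty$, then $E_w(\delta^2\sigma)^q\le C\ell(w)^q$.

**(iii)** If $\bar S$ has an exponential moment, then $P(\sigma_0>n)\le Ce^{-\eta\delta^2n}$.

*Proof.* Write $\ell=\ell(w)$, $u=Se_1-T\mathbf 1$ and $\Delta=\ell(W_1)-\ell$. Since $w_1\le|w|/c$,

$$E\langle w,u\rangle\le-\delta|w|/c\le-(\ell-1)/c.$$

We also have $\|W_1\|\le\|w+u\|$ and $\Delta\le(\ell(W_1)^2-\ell^2)/(2\ell)$. The function $\ell(\cdot)$ is symmetric, increasing on $\mathbb R_+^c$, and $\delta$-Lipschitz. It follows that

$$E\Delta\le\delta^2(-1/c+C/\ell),\qquad|\Delta|\le\delta\|u\|,\qquad\Delta\le\delta S. \tag{5}$$

For $q\ge1$,

$$(\ell+\Delta)^q\le\ell^q+q\ell^{q-1}\Delta+C\ell^{q-2}(1+S)^{(q-2)^+}\Delta^2.$$

For $q\ge2$ this is Taylor's theorem. For $q\le2$ it follows from $z^q\le1+q(z-1)+(z-1)^2$, valid for $z\ge0$.

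Now use $\|u\|^2\le S^2+cT^2$ and the independence of $S$ and $T$. If $E\bar S^q<\infty$, there is $K$ independent of $\delta$ such that

$$E_w\ell(W_1)^q-\ell^q\le\delta^2\ell^{q-1}(-q/c+C/\ell)\le-\eta\delta^2\ell^{q-1}+C\delta^2\mathbf 1\{\ell\le K\}. \tag{6}$$

(i) Take $q=r+1$. Sum (6) over the first $n$ steps from the empty state, divide by $n$, and use $E_0\ell(W_k)^r\uparrow E\ell(W_0^*)^r$. This gives the stationary bound. For the second bound, sum (6) up to $\sigma\wedge n$, apply (4), and let $n\to\infty$.

(ii) The case $q=1$ is (i) with $r=0$, and $q<1$ follows by Jensen's inequality. For $q>1$, use $\sigma^q\le q\sum_{k<\sigma}(\sigma-k)^{q-1}$. The remaining time $\sigma-k$ is at most the time needed to complete a block starting at or after $k$. The Markov property therefore gives

$$E_w\sigma^q\le q\,E_w\sum_{k<\sigma}E_{W_k}\sigma^{q-1}. \tag{7}$$

This is the usual Kac moment recursion. Apply (i) and induction on $\lceil q\rceil$.

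(iii) Put $V=e^{\theta\ell}$. For small $\theta>0$, (5) and Taylor's theorem give

$$E_wV(W_1)-V(w)\le\theta\delta^2V(w)(-1/c+C/\ell+C\theta).$$

Fix $\theta$ with $C\theta\le1/(2c)$. As in (i), $EV(W_0^*)\le C$ and $E_w\sum_{k<\sigma}V(W_k)\le C_1\delta^{-2}V(w)$. Then (7) gives $E_w\sigma^q\le q!\,(C_1\delta^{-2})^qV(w)$ for every integer $q\ge0$. Hence $E\exp(\delta^2\sigma_0/(2C_1))\le C$. ∎

## 5. Moments of the sensitivity

The number $R_n$ of terms in $Z_n$ depends on the terms themselves, and a direct use of Hölder's inequality would lose moments. Instead we follow each input forward in time until it is forgotten.

This section uses only that the queue belongs to $\mathcal Q(\delta)$ and that the $B_n\ge0$ are marks making the triples $(S_n,T_n,B_n)$ i.i.d.

Put $X_n=\ell(W_n^*)+\delta^2R_n$. If $E\bar S^{r+1}<\infty$, then

$$EX_0^r\le C,\qquad E\Big[\sum_{k=1}^{\sigma_1}X_k^r\,\Big|\,\mathcal F_1\Big]\le C\delta^{-2}(1+\delta S_0)^{r+1}X_0^{r+1}. \tag{8}$$

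The first bound follows from Proposition 9, because $R_0$ has the law of $\sigma_0$. For the second, (3) gives $X_k\le\ell(W_k^*)+\delta^2R_1+\delta^2\sigma_1$ for $1\le k\le\sigma_1$. Proposition 9 then bounds the conditional expectation by $C\delta^{-2}X_1^{r+1}$. Finally,

$$X_1\le X_0+\delta S_0+\delta^2\le2(1+\delta S_0)X_0.$$

**Proposition 10.** We have $EZ_0\le C\delta^{-2}E[B(1+\delta S)]$, with $C$ independent of the marks. Under $\mathrm H(p,r)$, with $p\in\{1,2\}$ and $r\ge0$,

$$E[Z_0^pX_0^r]\le C\delta^{-2p}.$$

*Proof.* By (3), $\{R_0\ge k\}=\{\sigma_{1-k}\ge k\}$. Also $-k-R_{-k}\le-R_0$, so the terms of $Z_0$ with index below $-k$ sum to at most $Z_{-k}$. Telescoping the $p$-th power of the partial sums gives

$$Z_0^p\le p\sum_{k\ge1}B_{-k}(B_{-k}+Z_{-k})^{p-1}\mathbf 1\{\sigma_{1-k}\ge k\}.$$

Multiply by $X_0^r$ and take expectations. Shift time by $k$ in the $k$-th term. Stationarity and (8) yield

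$$\begin{aligned}E[Z_0^pX_0^r]&\le p\,E\Big[B_0(B_0+Z_0)^{p-1}\sum_{k=1}^{\sigma_1}X_k^r\Big]\\&\le C\delta^{-2}E\big[B_0(B_0+Z_0)^{p-1}(1+\delta S_0)^{r+1}X_0^{r+1}\big].\end{aligned}$$

The pair $(B_0,S_0)$ is independent of $(Z_0,X_0)$.

For $p=1$, the right side equals $C\delta^{-2}E[B(1+\delta S)^{r+1}]\,EX_0^{r+1}$. By (8), the last factor is bounded when $E\bar S^{r+2}<\infty$. This proves both claims for $p=1$.

For $p=2$, the right side is at most

$$C\delta^{-2}\Big(E[B^2\bar S^{r+1}]\,EX_0^{r+1}+E[B\bar S^{r+1}]\,E[Z_0X_0^{r+1}]\Big).$$

Since $\mathrm H(2,r)$ implies $\mathrm H(1,r+1)$, the case $p=1$ bounds this by $C\delta^{-4}$. ∎

## 6. Proofs of the upper bounds

### Proof of Theorem 1

Realize $T,T'$ and their two minorants as quantile functions of one uniform variable, independent of $(S,S')$. Then $E|T-T'|=\mathcal W(T,T')$. With a further independent uniform variable $U$ and $\epsilon>0$, define

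$$S(a)=(1-a)S+aS',\qquad T(a)=(1-a)T+aT'+\epsilon U,\qquad 0\le a\le1.$$

Convex combinations of quantile functions preserve stochastic domination and every condition in (1). So all these queues belong to $\mathcal Q(\delta)$. Each $T(a)$ is non-atomic, and $B=|S-S'|+|T-T'|$.

The function $a\mapsto W_0^{[-n]}(a)$ is Lipschitz. By Fubini's theorem, (F2) and Proposition 10,

$$E\big|W_0^{[-n]}(1)-W_0^{[-n]}(0)\big|\le c\int_0^1EZ_0(a)\,da\le C\delta^{-2}E\big[B(1+\delta(S\vee S'))\big].$$

Let $\epsilon\downarrow0$ and then $n\to\infty$, using Fatou's lemma each time. The result follows because $|T-T'|$ is independent of $S\vee S'$ and $E(S\vee S')\le C$. ∎

### Proof of Theorem 2

Put $Y_n^*=\nabla h(W_n^*)J_n^*$. Since $1+|w|\le C\ell(w)/\delta$, (F2) shows that

$$D_n=C\delta^{-m}X_n^mZ_n$$

bounds $\|Y_n^*\|$ and every $\|Y_n^{[k]}\|$. By (F1),

$$\|Y_n-Y_n^*\|\le2D_n\mathbf 1\{R_n>n\}. \tag{9}$$

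By Proposition 10, for $p\in\{1,2\}$ and $s\ge0$,

$$E[D_0^pX_0^s]\le C\kappa^p\qquad\text{under }\mathrm H(p,pm+s). \tag{10}$$

**(a)** The moment bound is (10). The processes coincide for $n\ge\sigma_0$. The sequence $Y^*$ is a stationary function of i.i.d. inputs, so the ergodic theorem gives $\overline Y_n\to EY_0^*$ a.s. It remains to identify this limit and prove local uniformity.

Let $G_n(a)=Eh(W_n(a))$. On any ball in $\Theta$, the function $h(W_n(\cdot))$ is Lipschitz with constant

$$C\Big(\sum_{0\le j<n}\bar S_j\Big)^m\sum_{0\le j<n}B_j,$$

which is integrable under $\mathrm H(1,m)$. Lemma 5 and dominated convergence show that $G_n$ is $C^1$, with $\nabla G_n=EY_n$. Also $G_n\to G$ pointwise, because $\|h(W_0^{[-n]})\|\le C(1+|W_0^*|)^{m+1}$, which is integrable by Proposition 9.

Fix $a_0$. For a small ball $O$ around $a_0$, consider the queue with inputs $\sup_OS_n(a)$ and $\inf_OT_n(a)$. By dominated and monotone convergence, it is stable when $O$ is small enough. It therefore belongs to a class of the form (1), with its own constants.

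This queue dominates every queue with $a\in O$, so its blocks are blocks for all of them. Hence (9) holds for all $a\in O$ with the variables $D_n^O,R_n^O$ of this one queue. Since $ED_0^O<\infty$,

$$\sup_{a\in O}\|\nabla G_n(a)-EY_0^*(a)\|\le2E[D_0^O;\,R_0^O>n]\longrightarrow0.$$

Uniform convergence of the derivatives shows that $G$ is $C^1$ and $\nabla G=EY_0^*$.

**(b)** By (9) and stationarity, the bias is at most

$$2E[D_0;\,R_0>n]\le2(\delta^2n)^{-s}E[D_0X_0^s].$$

Apply (10). In the exponential case, apply Cauchy–Schwarz to $E[D_0;R_0>n]$ and use Proposition 9(iii).

**(c)** The second-moment bound is (10). Since $\mathrm H(2,2m)$ implies $\mathrm H(1,2m+1)$, part (b) applies with $s=m+1$. Add the variance and the squared bias.

**(d)** Put $D_k'=D_k+ED_0$. The variable $Y_k$ depends only on inputs with nonnegative index, so it is independent of $Y_0^*$. By (9) and (3),

$$\begin{aligned}\big|E\langle Y_0^*-\nabla G,\,Y_k^*-\nabla G\rangle\big|&=\big|E\langle Y_0^*-\nabla G,\,Y_k^*-Y_k\rangle\big|\\&\le2E[D_0'D_k';\,\sigma_0>k]\\&\le E[(D_0')^2;\,\sigma_0>k]+E[(D_k')^2;\,R_k>k].\end{aligned}$$

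The sum of these bounds over $k\ge0$ is $E[(D_0')^2(\sigma_0+R_0)]$. Proposition 9 gives $E[\sigma_0\mid\mathcal F_0]\le C\delta^{-2}X_0$. So the sum is at most

$$C\delta^{-2}E[(D_0')^2X_0]\le C\delta^{-2}\kappa^2.$$

The stationary average therefore has mean squared error at most $C\kappa^2/(\delta^2n)$.

For the effect of starting empty, Jensen's inequality and (9) give

$$E\Big\|\frac1n\sum_{k=1}^n(Y_k-Y_k^*)\Big\|^2\le\frac4n\sum_{k\ge1}E[D_0^2;\,R_0>k]\le\frac4nE[D_0^2R_0]\le\frac{C\kappa^2}{\delta^2n}.$$

Combining the two bounds proves (d). ∎

### Proof of Corollary 4

Here constants may depend on $\mathcal K$, $\lambda$ and $\inf_{\mathcal K}\delta$. By Theorem 2(a), $G$ has a Lipschitz constant $L_G$ on $\mathcal K$. The map $a\mapsto(1-\omega)a+\omega G(a)$ has squared Lipschitz constant at most

$$(1-\omega)^2+2\omega(1-\omega)\lambda+\omega^2L_G^2.$$

For small $\omega>0$ it is therefore a contraction of $\mathcal K$, with some factor $\varrho<1$.

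The proof of Theorem 2(d) applies to $h(W_k)$, with envelope $CX_k^{m+1}$, because $EX_0^{2m+3}\le C$. So a run of length $n$ estimates $G(a)$ with mean squared error at most $C/n$, uniformly on $\mathcal K$.

Now use the standard device of geometrically growing batches. Fix $\beta\in(\varrho,1)$. At step $j$, replace $G$ by its estimate from a fresh run of length $\lceil\beta^{-2j}\rceil$, and project the update onto $\mathcal K$. The root mean squared errors satisfy $e_{j+1}\le\varrho e_j+C\beta^j$. Thus $e_j=O(\beta^j)$, at total cost $O(\beta^{-2j})$. ∎

## 7. Proof of Theorem 3

In parts 1–3, constants may depend on the fixed queue. Since $B=1$, the "if" statements follow from Theorem 2. By (2),

$$Y_n=-(1+|W_n|)^mA_n,\qquad A_n=\sum_{\text{chains }I}(n-\min I).$$

Write $T_j$ for $T_j(a)$, put $C_0=6ET_0+1$, and define

$$E_k=\Big\{\max_{0\le j<k}S_j>C_0k,\quad\sum_{0\le j<3k}T_j\le(C_0-1)k\Big\}.$$

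On $E_k$, the server that receives the long job has workload above $k$ from then until time $3k$. Whatever happened before time $0$,

$$|W_n|\ge k,\qquad A_n\ge k,\qquad|Y_n|\ge k^{m+1}\qquad(2k\le n\le3k). \tag{11}$$

The interarrival condition has probability at least $1/2$ by Markov's inequality. Also $kP(S>C_0k)\to0$. Hence, for all $k$ beyond some $k_0$,

$$P(E_k)\ge\tfrac14kP(S>C_0k). \tag{12}$$

**Part 1.** Shifting $E_k$ in time gives $P(|Y_n|\ge k^{m+1})\ge P(E_k)$ whenever $3k\le n$. Therefore

$$\sup_nE|Y_n|^p\ge\eta\sum_{k\ge k_0}k^{p(m+1)}P(S>C_0k).$$

This series converges only if $ES^{p(m+1)+1}<\infty$.

**Part 2.** Put $\Sigma_n=\sum_{k=1}^n|Y_k|$, and suppose $E(\Sigma_n+ng)^2\le Cn$. On $E_k$ we have $\Sigma_{3k}\ge k^{m+2}$. Chebyshev's inequality and (12) give $P(S>x)=O(x^{-2m-4})$. So all moments of $S$ of order below $2m+4$ are finite. In particular,

$$\sup_iEY_i^2<\infty,\qquad E[D_0R_0]<\infty,\qquad E\ell(W_0^*)^{5/2}<\infty.$$

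To reach the endpoint $2m+4$, we use the Hájek projection inequality

$$\operatorname{Var}\Sigma_n\ge\sum_j\operatorname{Var}E[\Sigma_n\mid S_j].$$

For $0\le j\le n/2$, define

$$U_j=\sum_{k=j+1}^n\big(|Y_k|-|Y_k^{[j+1]}|\big).$$

The variable $\Sigma_n-U_j$ is independent of $S_j$, so $\operatorname{Var}E[\Sigma_n\mid S_j]=\operatorname{Var}E[U_j\mid S_j]$. The term of $U_j$ with $k=j+1+i$ vanishes unless $\sigma_{j+1}>i$. Hence $E|U_j|\le2E[D_0R_0]\le C$.

Condition on $S_j=s$, where $2C_0\le s\le n/3$. Since $\ell(W_{j+1}^*)\le\ell(W_j^*)+s$, Proposition 9(ii) gives

$$P(\sigma_{j+1}>i\mid S_j=s)\le C(s/i)^{5/2}.$$

Put $l=\lfloor s/(2C_0)\rfloor$, so that $j+3l\le n$. Split $U_j$ at $k=j+3l$, and recall that $Y^{[j+1]}$ is independent of $S_j$.

- As in (11), with conditional probability at least $1/2$ we have $|Y_k|\ge l^{m+1}$ for all $j+2l\le k\le j+3l$. So the terms with $k\le j+3l$ have total conditional mean at least $\frac12l^{m+2}-Cl$.
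- By Cauchy–Schwarz, the remaining terms have total conditional mean at least $-C\sum_{i\ge3l}(s/i)^{5/4}\ge-Cs$.

Thus there is a constant $s_1$, independent of $j$ and $n$, such that

$$E[U_j\mid S_j=s]-EU_j\ge\eta s^{m+2}\qquad(s_1\le s\le n/3).$$

Summing the variances gives

$$Cn\ge\operatorname{Var}\Sigma_n\ge\frac n2\,\eta^2\,E[S^{2m+4};\,s_1\le S\le n/3].$$

Letting $n\to\infty$ proves $ES^{2m+4}<\infty$.

**Part 3.** For one server, $W^{[-n]}\le W^*$ implies $A_0^{[-n]}\le\min(A_0^*,n)$. Apply (11) and (12) with $k=2n$, shifted in time. For large $n$,

$$|EY_n-G'(a)|\ge E\big[(1+W_0^*)^m(A_0^*-n)^+\big]\ge n^{m+1}P(E_{2n})\ge\eta n^{m+2-\alpha}.$$

Theorem 2(b) gives the upper bound $O(n^{-s})$ for every $s<\alpha-m-2$.

**The factor $\delta^{-2}$.** Consider the M/M/c queues with $ES=1$ and $cET=1+\delta$, for $0<\delta\le1$. They belong to $\mathcal Q(\delta)$ with common constants. Since

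$$|W_{n+1}|\ge(|W_n|+S_n-cT_n)^+,$$

the M/M/1 waiting-time formula gives $E|W_0^*|\ge1/\delta$. Proposition 9 gives $E|W_0^*|\le C_1/\delta$.

Take $K=2C_1$ and $\delta\le1/K$. The stationary laws at margins $\delta$ and $K\delta$ are then at Wasserstein distance at least $1/(2\delta)$. Their interarrival laws are at distance $(K-1)\delta/c$. The ratio of these distances is at least $\eta\delta^{-2}$. ∎
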